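\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\cO}{\mathcal{O}}
\begin{document}

\title{Global charts for all solution manifolds,\\ and an atlas of two almost graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ map an open set $U\subset C^1([-r,0],\R^n)$ into $\R^n$. The equation
$x'(t)=f(x_t)$ has the compatibility set $X_f=\{\phi\in U:\phi'(0)=f(\phi)\}$.
We show that whenever $X_f$ is a continuously differentiable submanifold of
finite codimension, it is diffeomorphic to an open subset of
$X_0=\{\phi:\phi'(0)=0\}$. For continuously differentiable $f$, a diffeomorphism
$A$ on $U$ with $(A\phi)'(0)=\phi'(0)-f(\phi)$ exists if and only if the right
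hand side is a submersion. In that case $n+2$ almost graphs over $X_0$ cover
$X_f$. Under the extension property which is standard for state-dependent
delays two almost graphs suffice, whatever the domain and the delays are, and
this bound is attained.
\end{abstract}

\noindent
Key words: Delay differential equation, state-dependent delay, neutral equation,
solution manifold, open embedding

\noindent
MSC: 34K05, 34K43, 34K40, 58B10

\section{Introduction}

Fix $r>0$ and $n\in\N$. We write $C_n=C([-r,0],\R^n)$, with the maximum norm
$|\cdot|$, and $C^1_n=C^1([-r,0],\R^n)$, with the norm
$|\phi|_1=|\phi|+|\phi'|$. Let $f$ be a map from an open set $U\subset C^1_n$
into $\R^n$, and put
$$
\ell\phi=\phi'(0),\qquad G(\phi)=\ell\phi-f(\phi),\qquad
X_f=\{\phi\in U:G(\phi)=0\}.
$$
The set $X_f$ contains the segments $x_t=x(t+\cdot)$ of all continuously
differentiable solutions of $x'(t)=f(x_t)$. Equations with state-dependent delay
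typically lead to $C^1$-maps $f$ such that

(e) {\it the derivatives $Df(\phi)$ extend to linear maps
$D_ef(\phi):C_n\to\R^n$ for which $D_ef(\phi)\chi$ depends continuously on
$(\phi,\chi)\in U\times C_n$.}

\noindent
For these maps $X_f$, unless empty, is a $C^1$-submanifold of codimension $n$,
the {\it solution manifold}, and it carries a semiflow with differentiable
solution operators \cite{W1,HKWW}. The simplest one is the subspace
$X_0=\ker\ell$. We ask how many charts with values in $X_0$ are needed for a
general solution manifold.

Walther \cite{W3} singled out the following kind of chart. An open subset $X'$ of
$X_f$ is an {\it almost graph} over $X_0$ if it is parametrized by a
diffeomorphism $\zeta\mapsto\zeta+\alpha(\zeta)$ on an open subset of $X_0$, where
$\alpha(\zeta)=0$ for $\zeta\in X'$ and $\alpha(\zeta)\notin X_0$ for
$\zeta\notin X'$. A diffeomorphism $A$ from an open set $\cO\subset C^1_n$ onto an
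open subset of $C^1_n$ is an {\it almost graph diffeomorphism} if
$$
A(X_f\cap\cO)=X_0\cap A(\cO)\qquad\mbox{and}\qquad
A(\phi)=\phi\ \mbox{ on }\ X_f\cap X_0\cap\cO.
$$
Then $X_f\cap\cO$ is an almost graph \cite[Section 1]{W3}.

After the graph and almost graph representations in \cite{KR,W2}, the main
theorems of \cite{W3} gave an atlas of at most $2^{\bf k}$ almost graphs for systems
\begin{equation}\label{sys}
x'(t)=g(x(t-d_1(Lx_t)),\ldots,x(t-d_{\bf k}(Lx_t)))
\end{equation}
with a linear map $L$ of finite rank, under an extra assumption on $g$ or on the
delays. Krisztin and Walther \cite{KW} showed that for Eq.~(\ref{sys}) one almost
graph is enough, and asked about general maps with property (e). Parts of
solution manifolds for more general delays were treated in \cite{W4,W5}.

The closest result to ours is due to DiPaulo \cite{D}. By the Riesz theorem,
$Df(\phi)\chi$ is the sum of a linear function of $\chi(-r)$ and of the integral of
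$\chi'$ with respect to a matrix-valued measure. Let $M(\phi)\in\R^{n\times n}$ be
the mass of this measure at $0$. If $M=0$ on $U$, which follows from (e), or if $M$
is constant with $I-M$ invertible, then \cite[Theorem 3.3, Corollary 4.2]{D}
provide a diffeomorphism $A$ on $U$ with
\begin{equation}\label{str}
(A\phi)'(0)=\phi'(0)-f(\phi)\qquad\mbox{for all }\phi\in U,
\end{equation}
and hence a global chart of $X_f$. It is noted in \cite{D} that $M=0$ is not
necessary. The construction there does not provide the fixed point property of an
almost graph diffeomorphism.

We call a $C^1$-map $f$ {\it regular} at $\phi$ if $DG(\phi)$ is surjective.
Borrowing a word from the theory of neutral equations \cite{HVL}, we call it
{\it atomic} at $\phi$ if $I-M(\phi)$ is invertible. Then
$$
\mbox{(e)}\ \Longrightarrow\ M=0\ \Longrightarrow\ \mbox{atomic}\
\Longrightarrow\ \mbox{regular}.
$$
Section 3 removes all restrictions on the form of the derivatives. According to
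Theorem 3.5,
\begin{itemize}
\item {\it if $X_f$ is a $C^1$-submanifold of finite codimension, then it is
diffeomorphic to an open subset of $X_0$, with no hypothesis on $f$;}
\item {\it for a $C^1$-map $f$, a diffeomorphism with property (\ref{str}) exists if
and only if $f$ is regular on $U$.}
\end{itemize}
The diffeomorphisms are as smooth as the data. Section 4 deals with almost graphs.
According to Theorem 4.2,
\begin{itemize}
\item {\it if $f$ is regular on $X_f$, then the domains of at most $n+2$ almost graph
diffeomorphisms cover $X_f$;}
\item {\it if in addition $f$ is atomic on $X_f\cap X_0$, in particular if (e)
holds, then two suffice, and two is the best possible bound under (e).}
\end{itemize}
Thus the finite atlas theorem of \cite{W3} holds for every map with property (e) on
every open set, with $2$ in place of $2^{\bf k}$. We do not characterize the maps
for which one almost graph is enough, and we do not know whether $n+2$ is optimal
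for regular maps. The additional conclusions of \cite{D} for $M=0$, such as
smallness of $A-\id$ in $C_n$, are not claimed in our generality.

An example outside the earlier results is the implicit equation
$$
x'(t)^2+x(t-d(x(t)))^2=1
$$
with a $C^1$-function $d:\R\to(0,r)$. Here
$G(\phi)=\phi'(0)^2+\phi(-d(\phi(0)))^2-1$, and $1-M(\phi)=2\phi'(0)$ changes sign
on $X_f$. Still $f=\ell-G$ is regular on $X_f$: where $\phi'(0)=0$, any $\chi$ with
$\chi(0)=0$ and $\chi(-d(\phi(0)))=1$ gives $DG(\phi)\chi=\pm2$.

Open embeddings of infinite-dimensional manifolds are classical in the topological
category \cite{H}, and in the smooth category when smooth partitions of unity are
available \cite{BK,EE}. But $C^1_n$ has no $C^1$ bump function. As a consequence a
regular solution manifold may have no $C^1$-family of transversals
(Proposition 3.6), while such families underlie \cite{W2,W3,KW}. We use instead a
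sequence of explicit maps which, near any given point, are diffeomorphisms from some
index on. The transitions between consecutive maps extend to diffeomorphisms of the
whole space, and correcting by them makes the sequence locally stationary.

Tubes around finite-dimensional subspaces and the successive correction of
embeddings are ideas from \cite{BK,EE}. Pointwise truncation as a substitute for
bump functions is taken from Belitskii and Rayskin \cite{BR}; see also Atkin
\cite{A}. Finite rank approximation, with the mode of convergence used below,
appears in \cite{D}. Lemma 2.2 is modelled on Whitney's extension method
\cite{Wh}, and the form of the map in Proposition 4.1 comes from \cite{KW}.

\medskip

{\bf Notation, preliminaries.} Throughout, $m\in\N\cup\{\infty\}$. Diffeomorphisms
have open image and are of class $C^1$ unless more is stated. A $C^m$-submanifold
of codimension $q$ is a set which near each of its points is the zeroset of a
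$C^m$-submersion into $\R^q$. We write $N_\rho(x)$ for open balls, $L_c$ for spaces
of continuous linear maps, and $c_0(Z)$ for the space of null sequences in $Z$.
Products carry the maximum norm, and $\dist(x,\emptyset)=\infty$.

A statement about a point $y$ and an index $k$ holds {\it finally near} $x$ if it
holds for all $y$ in some neighbourhood of $x$ and all $k\ge k_0$, with $k_0$
independent of $y$. Limits as $(y,k)\to(x,\infty)$ are meant in this sense. If a
bounded sequence of linear maps $T_k$ converges pointwise to $T$, then
$T_ky\to Tx$ as $(y,k)\to(x,\infty)$.

Open covers of metric spaces admit locally Lipschitz partitions of unity. Gluing
constants by such a partition gives the following selection principle.

(S) {\it Let $X$ be a subset of a Banach space and let $\mathcal C(x)$, $x\in X$, be
convex subsets of a Banach space $W$. Suppose each point of $X$ has a neighbourhood
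in $X$ on which these sets have a common element. Then some locally Lipschitz map
$Y$ from an open neighbourhood of $X$ into $W$ satisfies $Y(x)\in\mathcal C(x)$
on $X$.}

We fix $C^\infty$-functions $\theta,b:\R\to\R$. The first satisfies $\theta=0$ on
$(-\infty,0]$, $\theta=1$ on $[1,\infty)$, and $0\le\theta'\le2$. The second is odd,
with $0\le b'\le1$, $b'=1$ on $[-\frac12,\frac12]$, and $b'=0$ outside $(-1,1)$.

For $0<\delta<r$ define $Q_\delta\in L_c(\R^n,C^1_n)$ by
$(Q_\delta a)(t)=t\,b'(t/\delta)a$. These maps are uniformly bounded,
$\ell Q_\delta=I$, and $Q_\delta a$ vanishes on $[-r,-\delta]\cup\{0\}$. As in
\cite[Lemma 3.1]{D}, dominated convergence gives
\begin{equation}\label{atom}
DG(\phi)Q_\delta\to I-M(\phi)\qquad\mbox{as }\delta\to0.
\end{equation}
So $M$ is continuous, and atomic implies regular. Since $Q_\delta a\to0$ in $C_n$,
property (e) implies $M=0$.

A {\it model space} is a space $C(K)$ of real continuous functions with the maximum
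norm, where $K\subset\R$ is a finite union of points and of at least one
nondegenerate compact interval. The isomorphism $\phi\mapsto(\phi(-r),\phi')$
identifies $C^1_n$ with a model space, for $K$ consisting of $n$ points and $n$
copies of $[-r,0]$. If $E$ is a model space then so is $E\times\R^q$.

\section{Substitutes for bump functions}

Let $E=C(K)$ be a model space. Piecewise linear interpolation yields operators
$P_k\in L_c(E,E)$ of finite rank with $|P_k|\le1$ and $P_kx\to x$ for all $x$. On
$V_k=P_kE$ we fix a Lebesgue measure and a $C^\infty$ probability density
$\omega_k$ with support in $N_{1/k}(0)$.

\begin{lem}
Let $U\subset E$ be open and let $Y$ be a locally Lipschitz map from $U$ into a
Banach space $W$. There are $C^\infty$-maps $Y_k:E\to W$ such that for every
$x\in U$, as $(y,k)\to(x,\infty)$, $Y_k(y)\to Y(x)$ and $DY_k(y)$ stays bounded.
\end{lem}

{\bf Proof.} The set
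$\Sigma_k=\{p\in V_k:|p|\le k,\ \dist(p,E\setminus U)\ge1/k\}$ is compact, and
$$
Y_k(y)=\int_{\Sigma_k}\omega_k(P_ky-p)Y(p)\,dp
$$
defines a $C^\infty$-map. Let $x\in U$, and let $Y$ have the Lipschitz constant $c$
on $N_{3\rho}(x)\subset U$. For large $k$ and all $y\in N_\rho(x)$ the support of
$\omega_k(P_ky-\cdot)$ lies in $V_k\cap N_{2\rho}(x)\subset\Sigma_k$. Then
$Y_k(y)=\int\omega_k(p)Y(P_ky-p)\,dp$. Hence $Y_k$ has the Lipschitz constant $c$
on $N_\rho(x)$, and there $|Y_k(y)-Y(x)|\le c(|P_ky-x|+1/k)$. $\Box$

\medskip

The next lemma prescribes a derivative along a zeroset.

\begin{lem}
Let $U\subset E$ be open, $W$ a Banach space, $v:U\to\R^q$ of class $C^1$, and
$Y:U\to L_c(\R^q,W)$ locally Lipschitz. There is a $C^1$-map $R:U\to W$ with
$$
R(x)=0\quad\mbox{and}\quad DR(x)=Y(x)Dv(x)\qquad\mbox{whenever }v(x)=0.
$$
\end{lem}

{\bf Proof.} 1. With $Y_k$ from Lemma 2.1 define the $C^\infty$-map
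$$
\tilde Y(s,y)=Y_1(y)+\sum_{k\ge1}\theta(s-k)\,(Y_{k+1}(y)-Y_k(y)).
$$
For $k\le s\le k+1$ it equals $Y_k(y)+\theta(s-k)(Y_{k+1}(y)-Y_k(y))$. Therefore,
as $y\to x\in U$ and $s\to\infty$, we have $\tilde Y\to Y(x)$ and
$\partial_s\tilde Y\to0$, and $D_y\tilde Y$ stays bounded. Use the Euclidean norm
on $\R^q$. Put $R(y)=0$ if $v(y)=0$, and otherwise
$$
R(y)=\tilde Y(s(y),y)v(y),\qquad s(y)=\log(1+1/|v(y)|).
$$

2. Where $v\neq0$ the map $R$ is of class $C^1$, with
$$
DR\,\chi=\tilde Y\,Dv\,\chi+(D_y\tilde Y\chi)v+(Ds\,\chi)\,\partial_s\tilde Y\,v
\qquad\mbox{and}\qquad|v|\,|Ds|\le|Dv|.
$$
Let $v(x)=0$. If $y\to x$ with $v(y)\ne0$ then $s(y)\to\infty$, and Part 1 gives
$DR(y)\to Y(x)Dv(x)$. Also $R(y)=(Y(x)+o(1))v(y)$ as $y\to x$, so $R$ is
differentiable at $x$ with derivative $Y(x)Dv(x)$. This expression is continuous
on $v^{-1}(0)$. Altogether $DR$ is continuous. $\Box$

\medskip

For $d>0$ and $y\in E$ define the truncation $\beta(d,y)\in E$ by
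$\beta(d,y)(t)=d\,b(y(t)/d)$. The map $\beta$ is of class $C^\infty$, and
\begin{equation}\label{beta}
|\beta(d,y)|\le d,\qquad|D_y\beta|\le1,\qquad|\partial_d\beta|\le1,\qquad
\beta(d,y)=y\ \mbox{ for }|y|\le d/2.
\end{equation}
The third estimate holds because $b(u)$ and $ub'(u)$ both lie in $[0,1]$ for
$u\ge0$, and $b$ is odd.

\begin{lem}
Let $\Gamma\subset E$, and let $h_k:\Omega_k\to E$, $k\in\N$, be $C^m$-maps on open
subsets of $E$. Suppose that for every $x\in\Gamma$ we have $y\in\Omega_k$ finally
near $x$, and
$$
h_k(y)\to0,\quad|Dh_k(y)|\to0\qquad\mbox{as }(y,k)\to(x,\infty).
$$
Then there are $C^m$-maps $u_k:E\to E$ with $|Du_k|\le\frac12$ everywhere and
$u_k=h_k$ finally near each point of $\Gamma$. If all values of $h_k$ vanish on a
set $K_*\subset K$, then so do all values of $u_k$.
\end{lem}

{\bf Proof.} 1. Let $\epsilon=1/18$ and
$O_k=\{y\in\Omega_k:|Dh_k(y)|<\epsilon\}$. Set
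$$
\rho_k(y)=\min\{1,\dist(y,E\setminus O_k)\},\qquad
d_k(y)=\epsilon\int_{V_k}\omega_k(p)\rho_k(P_ky-p)\,dp.
$$
The function $d_k$ is of class $C^\infty$. As $\rho_k$ has the Lipschitz constant $1$,
\begin{equation}\label{dk}
|Dd_k(y)|\le\epsilon\qquad\mbox{and}\qquad
|d_k(y)-\epsilon\rho_k(P_ky)|\le\epsilon/k.
\end{equation}
On the open set where $kd_k>\frac12$ define
$$
w_k(y)=P_ky+\beta(d_k(y),y-P_ky).
$$
There $\rho_k(P_ky)\ge18d_k(y)-1/k>d_k(y)\ge|w_k(y)-P_ky|$, hence $w_k(y)\in O_k$.
On the same set we may therefore put
$$
u_k(y)=\theta(kd_k(y)-1)\;\beta\big(d_k(y),h_k(w_k(y))\big).
$$
This is zero for $kd_k(y)\le1$, so extension by zero yields a $C^m$-map on $E$. The
assertion about $K_*$ follows from $b(0)=0$.

2. By (\ref{beta}) and (\ref{dk}), $|Dw_k|\le3+\epsilon\le4$. So the derivative of
the second factor of $u_k$ has norm at most $\epsilon+4\epsilon$. The derivative of
the first factor has norm at most $2k\epsilon$. It vanishes unless $d_k\le2/k$, in
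which case the second factor has norm at most $2/k$. Thus
$|Du_k|\le9\epsilon=\frac12$.

3. Let $x\in\Gamma$. There is $c\in(0,1)$ with $N_{2c}(x)\subset O_k$ for all large
$k$. Since $P_ky\to x$, (\ref{dk}) gives $d_k(y)\ge\epsilon c/2$ finally near $x$.
On the other hand $y-P_ky\to0$ and $h_k(y)\to0$. So finally near $x$ the first
factor of $u_k$ is $1$, and (\ref{beta}) yields $w_k(y)=y$ and $u_k(y)=h_k(y)$.
$\Box$

\section{Global charts}

We begin with the passage from a sequence of maps to a single diffeomorphism. The
limit $\gamma$ of the sequence need not have an open image.

\begin{prop}
Let $E$ and $F=C(K)$ be model spaces and let $X\subset E$ be a $C^m$-submanifold of
finite codimension, possibly zero. Let $\gamma:X\to F$ and a continuous map
$\kappa:F\to E$ satisfy $\kappa\circ\gamma=\id$. Let $A_k$, $k\in\N$, be $C^m$-maps
from an open neighbourhood of $X$ into $F$. Suppose that for every $x\in X$ there is
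a bounded sequence $(L_k)$ in $L_c(E,F)$ such that

(i) $A_k(y)\to\gamma(x)$ and $|DA_k(y)-L_k|\to0$ as $(y,k)\to(x,\infty)$,

(ii) $|L_{k+1}-L_k|\to0$,

(iii) for large $k$ the restrictions $L_k|T_xX$ are isomorphisms onto $F$, with
uniformly bounded inverses.

\noindent
Then there is a $C^m$-diffeomorphism $A$ from $X$ onto an open subset of $F$. If all
functions $A_k(x)-\gamma(x)$, $x\in X$, vanish on $K_*\subset K$, then so do all
functions $A(x)-\gamma(x)$.
\end{prop}

{\bf Proof.} 1. Choice of right inverses. Let $\Omega_k$ be the set of all $z\in F$
such that, for some $\rho>0$, $A_k$ maps $X\cap N_\rho(\kappa z)$ diffeomorphically
onto an open neighbourhood of $z$. Concentric balls are nested, so the preimage of
$z$ in this set does not depend on $\rho$. Call it $B_k(z)$. Then $A_k(B_k(z))=z$.

Given $z$ and $\rho$, choose $\rho'$ with $|B_k(z)-\kappa z|<\rho'<\rho$. For $z'$
close to $z$ the ball $N_{\rho'}(\kappa z')$ lies in $N_\rho(\kappa z)$ and contains
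the preimage of $z'$ in $X\cap N_\rho(\kappa z)$. Hence $z'\in\Omega_k$, and this
preimage is $B_k(z')$. It follows that $\Omega_k$ is open and that $B_k$ is of class
$C^m$.

2. Let $x\in X$. We show that $z\in\Omega_k$ finally near $\gamma(x)$, that
\begin{equation}\label{inv}
B_k(z)\to x\ \mbox{ and }\ DB_k(z)\mbox{ stays bounded}\quad
\mbox{as }(z,k)\to(\gamma(x),\infty),
\end{equation}
and that $B_k(A_k(y))=y$ for $y\in X$, finally near $x$.

Let $c$ bound the inverses in (iii). Parametrize an open neighbourhood $X'$ of $x$ in
$X$ by a $C^m$-diffeomorphism $\eta$ on the ball $N_\epsilon(0)\subset T_xX$, with
$\eta(0)=x$ and $D\eta(0)$ the inclusion. By (i) and the boundedness of $(L_k)$ we can
take $\epsilon$ so small that on this ball, for all large $k$,
$$
|D\eta|\le2\qquad\mbox{and}\qquad
\big|D(A_k\circ\eta)-(L_k|T_xX)\big|\le\frac1{2c}.
$$
By the contraction principle $A_k\circ\eta$ is then a diffeomorphism, its image
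contains the ball of radius $\epsilon/(2c)$ about $A_k(x)$, and its inverse has the
Lipschitz constant $2c$. So $B_k^x=(A_k|X')^{-1}$ is defined finally near $\gamma(x)$
and has the Lipschitz constant $4c$. In particular
$|B_k^x(z)-x|\le4c|z-A_k(x)|\to0$.

Choose $\rho$ with $X\cap N_{3\rho}(x)\subset X'$. Finally near $\gamma(x)$ both
$\kappa z$ and $B^x_k(z)$ lie in $N_\rho(x)$. Then
$B_k^x(z)\in X\cap N_{2\rho}(\kappa z)\subset X'$, which gives $z\in\Omega_k$ and
$B_k(z)=B_k^x(z)$. Together with $A_k(y)\to\gamma(x)$ this proves the three claims.

3. The transitions. Define
$$
h_k=(A_k-A_{k+1})\circ B_{k+1}\qquad\mbox{on }\Omega_{k+1}.
$$
By (i), (ii), and (\ref{inv}), these maps satisfy the hypotheses of Lemma 2.3 in the
space $F$, for $\Gamma=\gamma(X)$. With the resulting maps $u_k$, each
$T_k=\id+u_k$ is a $C^m$-diffeomorphism of $F$ onto itself. Let $x\in X$. As
$A_{k+1}(y)\to\gamma(x)$ we obtain for $y\in X$, finally near $x$,
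$$
T_k(A_{k+1}(y))=A_{k+1}(y)+h_k(A_{k+1}(y))=A_k(y).
$$

4. By Part 3 the sequence
$$
T_1\circ\cdots\circ T_{k-1}\circ A_k:X\to F
$$
is stationary on a neighbourhood of each point of $X$. Let $A$ be its limit. Part 2
shows that $A$ is a local $C^m$-diffeomorphism. If $A(x)=A(x')$, then
$A_k(x)=A_k(x')$ for all large $k$, since the maps $T_j$ are injective. Hence
$\gamma(x)=\gamma(x')$, and $x=x'$. So $A$ is a diffeomorphism.

Under the last hypothesis the values of all $h_k$, and thereby of all $u_k$, vanish
on $K_*$. This yields the last assertion. $\Box$

\medskip

In the next two results $E=C(K)$ is a model space, $K_*\subset K$ is a possibly empty
set such that $K\setminus K_*$ contains a nondegenerate interval, and
$$
E_*=\{x\in E:x=0\mbox{ on }K_*\}.
$$
We split a factor $Z$ off $E$ by removing a coordinate of large index, and let the
index grow slowly.

\begin{prop}
Let $Z=\R^q$ or $Z=c_0(\R^q)$. There are a topological decomposition
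$E=E'\oplus c_0(Z)$ with $c_0(Z)\subset E_*$ and isomorphisms
$J_k=(S_k,\lambda_k):E\to E\times Z$ with the following properties.

(i) $J_k$ and $J_k^{-1}$ are uniformly bounded, and $|J_{k+1}-J_k|\to0$.

(ii) For every $x\in E$, $S_kx-x\in E_*$, $S_kx\to x$, and $\lambda_kx\to0$.

(iii) $|\mu S_k-\mu|\to0$ for every continuous linear map $\mu$ of finite rank on $E$.

(iv) For $p\in L_c(Z,Z)$ let $\hat p\in L_c(E,E)$ vanish on $E'$ and act on $c_0(Z)$
term by term. Then $S_k\hat p=\hat pS_k$ and $\lambda_k\hat p=p\lambda_k$.
\end{prop}

{\bf Proof.} 1. Choose $[t_*,t^*]\subset K\setminus K_*$ with $t_*<t^*$, points
$t_i\downarrow t_*$, and functions $\psi_i\in E$ with disjoint supports in
$(t_*,t^*)$ and $\psi_i(t_i)=1=|\psi_i|$. The closed span of the $\psi_i$ is an
isometric copy of $c_0(\R)$ in $E_*$, and
$x\mapsto\sum_i(x(t_i)-x(t_*))\psi_i$ is a projection onto it of norm at most $2$.
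Let $E'$ be its kernel. Regrouping coordinates identifies $c_0(\R)$ with $c_0(Z)$.
We write $x=(x';a_1,a_2,\ldots)$ with $x'\in E'$ and $a_j\in Z$.

2. For $j\in\N$, $j\le s\le j+1$, and $\vartheta=\frac\pi2(s-j)$ set
\begin{align*}
S(s)x&=(x';a_1,\ldots,a_{j-1},\;a_j\sin\vartheta+a_{j+1}\cos\vartheta,\;
a_{j+2},a_{j+3},\ldots),\\
\lambda(s)x&=(-1)^j(a_j\cos\vartheta-a_{j+1}\sin\vartheta).
\end{align*}
The two definitions at an integer $s$ agree. The pair $(a_j,a_{j+1})$ is transformed
by an orthogonal $2\times2$-matrix and the other terms are only relabelled. So
$J(s)=(S(s),\lambda(s))$ is an isomorphism, bounded together with its inverse
uniformly in $s$, and Lipschitz continuous in $s$. The maps $J_k=J(\sqrt k)$ satisfy
(i) and (iv).

3. Both $|S(s)x-x|$ and $|\lambda(s)x|$ are at most $2\sup_{i\ge j}|a_i|$, and
$S(s)x-x$ is an element of $c_0(Z)$ whose first $j-1$ terms vanish. This gives (ii).
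For a continuous linear functional $\mu$ we have $\sum_i|\mu\psi_i|\le|\mu|$, so its
norm on the subspace of these elements tends to $0$ as $j\to\infty$. This gives
(iii). $\Box$

\begin{thm}
Let $U\subset E$ be open, $G:U\to\R^q$ of class $C^m$, and $\ell\in L_c(E,\R^q)$.
Suppose $\ell E_*=\R^q$ and $DG(x)E_*=\R^q$ for all $x\in U$. Then there is a
$C^m$-diffeomorphism $A:U\to E$ with
$$
\ell A(x)=G(x)\quad\mbox{and}\quad A(x)-x\in E_*\qquad\mbox{for all }x\in U.
$$
Moreover, $\ker\ell$ is isomorphic to $E$.
\end{thm}

{\bf Proof.} 1. By (S) there is a locally Lipschitz map $Y:U\to L_c(\R^q,E_*)$ with
$|DG(x)Y(x)-I|<1$ on $U$. Take $Y_k$ from Lemma 2.1, and $J_k$ from Proposition 3.2
with $Z=\R^q$. Define maps from $U$ into $F=E\times\R^q$ by
$$
A_k(y)=\big(S_ky+Y_k(y)\lambda_ky,\;G(y)\big),\qquad\gamma(y)=(y,G(y)),
$$
and let $\kappa:F\to E$ be the projection.

2. Let $x\in U$. The linear map
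$$
\Lambda:F\to F,\qquad\Lambda(\chi,a)=(\chi+Y(x)a,\;DG(x)\chi),
$$
is an isomorphism, as $\Lambda(\chi,a)=(\xi,a')$ has the unique solution
$$
a=(DG(x)Y(x))^{-1}(DG(x)\xi-a'),\qquad\chi=\xi-Y(x)a.
$$
So $L_k=\Lambda J_k$ satisfies (ii) and (iii) of Proposition 3.1 for $X=U$. As
$(y,k)\to(x,\infty)$ we have $S_ky\to x$ and $\lambda_ky\to0$, hence
$A_k(y)\to\gamma(x)$. The two components of $DA_k(y)\chi-L_k\chi$ are
$$
(Y_k(y)-Y(x))\lambda_k\chi+(DY_k(y)\chi)\lambda_ky\qquad\mbox{and}\qquad
DG(y)\chi-DG(x)S_k\chi.
$$
They tend to $0$ uniformly for $|\chi|\le1$, by Lemma 2.1 and Proposition 3.2 (iii).
Also $A_k-\gamma$ has its values in $E_*\times\{0\}$, which is the space of functions
in $F$ vanishing on $K_*$ and at the $q$ added points. Proposition 3.1 yields a
$C^m$-diffeomorphism $\tilde A:U\to F$ with
$$
\tilde A(x)-(x,G(x))\in E_*\times\{0\}.
$$

3. Choose $Y_0\in L_c(\R^q,E_*)$ with $\ell Y_0=I$, and form $\Lambda$ with $\ell$ and
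$Y_0$ in place of $DG(x)$ and $Y(x)$. The linear map $T=(S_k+Y_0\lambda_k,\ell)$ has
distance $|\ell-\ell S_k|$ from $\Lambda J_k$, so it is an isomorphism $E\to F$ for a
sufficiently large $k$. It satisfies $Tx-(x,\ell x)\in E_*\times\{0\}$ and maps
$\ker\ell$ onto $E\times\{0\}$. The map $A=T^{-1}\circ\tilde A$ has the asserted
properties. $\Box$

\medskip

A submanifold need not be the zeroset of a single submersion, since its normal bundle
may be nontrivial. We handle this by letting the removed coordinate depend on the point.

\begin{thm}
Every $C^m$-submanifold $X$ of finite codimension in a model space $E$ is
$C^m$-diffeomorphic to an open subset of $E$.
\end{thm}

{\bf Proof.} 1. The normal bundle. We may assume that the codimension $q$ is positive.
Cover $X$ by countably many relatively open sets $X_i$, each the zeroset of a
submersion $G_i$, and so small that $DG_i(x)\Psi_i$ is invertible on $X_i$ for some
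$\Psi_i\in L_c(\R^q,E)$. The map $\sigma_i(x)=(DG_i(x)\Psi_i)^{-1}DG_i(x)$ is
continuous in $x\in X_i$ and has kernel $T_xX$, and
$\Psi_i\sigma_i(x)\chi-\chi\in T_xX$ for all $\chi\in E$.

Choose continuous functions $\varphi_i$ on $X$ whose supports lie in $X_i$ and form a
locally finite family, with $\sum\varphi_i^2=1$. For $Z=c_0(\R^q)$ define continuous
maps $\sigma:X\to L_c(E,Z)$ and $Y:X\to L_c(Z,E)$ by
$$
\sigma(x)\chi=(\varphi_i(x)\sigma_i(x)\chi)_{i\in\N},\qquad
Y(x)a=\sum_i\varphi_i(x)\Psi_ia_i.
$$
We omit the argument $x$. We have $\ker\sigma=T_xX$ and $Y\sigma\chi-\chi\in T_xX$,
hence $\sigma Y\sigma=\sigma$. So $p=\sigma Y$ is a projection in $Z$ onto the
$q$-dimensional space $\sigma E$.

2. Take $J_k$ from Proposition 3.2 with $K_*=\emptyset$, and put
$\Delta_k=(S_k-\id,\lambda_k)$. Define a continuous map $H:X\to L_c(E\times Z,E)$ by
$$
H(x)(\chi,a)=\hat p\chi+Ypa.
$$
We show that there is a continuous function $c:X\to(0,\infty)$ such that for each $x$,
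and for $k$ large depending on $x$, $\id+H(x)\Delta_k$ maps $T_xX$ isomorphically onto
$E$ with inverse of norm at most $c(x)$.

By Proposition 3.2 (iv) the map
$$
J_k^p:E\to E\times pZ,\qquad J_k^p\chi=(\chi+\hat p(S_k\chi-\chi),\;p\lambda_k\chi),
$$
has the inverse $(\xi,a)\mapsto\xi-\hat p\xi+J_k^{-1}(\hat p\xi,a)$. The map
$\Lambda(\chi,a)=(\chi+Ya,\sigma\chi)$ of $E\times pZ$ into itself has the inverse
$(\xi,a')\mapsto(\xi-Y(\sigma\xi-a'),\;\sigma\xi-a')$. These formulae give
$|(\Lambda J_k^p)^{-1}|\le c(x)/2$ for all $k$, where $c(x)$ is a fixed polynomial in
$|\sigma(x)|$ and $|Y(x)|$. Now
$$
\Lambda J_k^p=\big(\id+H(x)\Delta_k,\;\sigma+\sigma\hat p(S_k-\id)\big),
$$
and $|\sigma\hat p(S_k-\id)|\to0$ by Proposition 3.2 (iii). So for large $k$ the map
$(\id+H(x)\Delta_k,\sigma)$ is an isomorphism $E\to E\times pZ$ with inverse of norm
at most $c(x)$. Restriction to $\ker\sigma=T_xX$ proves the claim.

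3. By (S) there is a locally Lipschitz map $\tilde H$ on an open neighbourhood of $X$ with
$$
|\tilde H(x)-H(x)|\,\sup_k|\Delta_k|<\frac1{2c(x)}\qquad\mbox{on }X.
$$
Take its approximations $\tilde H_k$ from Lemma 2.1 and set
$$
A_k(y)=y+\tilde H_k(y)\Delta_ky,\qquad L_k=\id+\tilde H(x)\Delta_k.
$$
We apply Proposition 3.1 with $F=E$, the inclusion $\gamma$, and $\kappa=\id$.
Condition (iii) holds by Part 2, with the bound $2c(x)$, and condition (ii) holds by
Proposition 3.2 (i). Condition (i) follows from $\Delta_ky\to0$, Lemma 2.1, and
$$
DA_k(y)\chi-L_k\chi=(\tilde H_k(y)-\tilde H(x))\Delta_k\chi
+(D\tilde H_k(y)\chi)\Delta_ky.\qquad\Box
$$

Each space $C^j([-r,0],\R^n)\times\R^q$ with finite $j$ is isomorphic to a model
space. So Theorem 3.4 also covers submanifolds of finite codimension which are given
by compatibility conditions of higher order, or by algebraic equations for the delays.
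We return to the notation $f,G,\ell$ of Section 1.

\begin{thm}
Let $U\subset C^1_n$ be open and $f:U\to\R^n$.

(i) If $X_f$ is a $C^m$-submanifold of finite codimension, then it is
$C^m$-diffeomorphic to an open subset of $X_0$.

(ii) Let $f$ be of class $C^m$. A $C^m$-diffeomorphism $A:U\to C^1_n$ with property
(\ref{str}) exists if and only if $f$ is regular at every point of $U$. It satisfies
$A(X_f)=X_0\cap A(U)$.

(iii) Let $f$ be of class $C^m$, $0<\tau<r$, and
$E_\tau=\{\chi\in C^1_n:\chi=0\mbox{ on }[-r,-\tau]\cup\{0\}\}$. A diffeomorphism as
in (ii) with $A(\phi)-\phi\in E_\tau$ on $U$ exists if and only if
$DG(\phi)E_\tau=\R^n$ for all $\phi\in U$. This is the case if $f$ is atomic on $U$.
\end{thm}

{\bf Proof.} 1. Theorem 3.3 with $K_*=\emptyset$ gives sufficiency in (ii) and shows
that $X_0$ is isomorphic to $C^1_n$. So (i) follows from Theorem 3.4. Necessity in
(ii) follows from $DG(\phi)=\ell DA(\phi)$, and the formula for $A(X_f)$ from
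$G=\ell\circ A$.

2. On (iii). Let $K_*$ consist of the $n$ isolated points and the $n$ copies of
$[-r,-\tau]$. Then $E_*$ is the space of maps which vanish on $[-r,-\tau]$. Evaluation
$ev_0$ at $0$ maps $E_*$ onto $\R^n$, with kernel $E_\tau$. If $DG(\phi)E_\tau=\R^n$,
then $(DG(\phi),ev_0)$ and $(\ell,ev_0)$ map $E_*$ onto $\R^{2n}$. Theorem 3.3 for
$(G,ev_0)$ and $(\ell,ev_0)$ yields $A$.

Conversely, if $A-\id$ has its values in $E_\tau$, then for $\xi\in E_\tau$ the vector
$\chi=DA(\phi)^{-1}\xi$ lies in $E_\tau$, and $DG(\phi)\chi=\ell\xi$. So
$DG(\phi)E_\tau=\R^n$. The last statement follows from (\ref{atom}). $\Box$

\medskip

The following example explains why we did not work with differentiable families of
transversals.

\begin{prop}
For $n=1$ there is a $C^1$-map $f$, regular on its domain, for which no $C^1$-map
$y:X_f\to C^1_1$ satisfies $y(\phi)\notin T_\phi X_f$ for all $\phi\in X_f$.
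\end{prop}

{\bf Proof.} Apply Lemma 2.2 on $C^1_1$ to $v(\phi)=(\phi(-r),\phi'(0))$ and
$Y(\phi)a=a_1\cos|\phi|_1+a_2\sin|\phi|_1$. We obtain a $C^1$-function $G$ with $G=0$
and $DG(\phi)=Y(\phi)v\neq0$ on $\ker v$. Let $f=\ell-G$ on the open set where
$DG\ne0$. Then $\ker v\subset X_f$.

Suppose $y$ exists. Then $Y(\phi)v(y(\phi))$ has no zero on $\ker v$, and we may assume
that it is positive. The plane vector $v(y(\phi))$ thus has a unique polar angle
$\vartheta(\phi)$ with $\big|\vartheta(\phi)-|\phi|_1\big|<\pi/2$. This angle is
continuous, hence of class $C^1$. So $\theta(3-\vartheta(\cdot))$ is a nonzero
$C^1$-function with bounded support on $\ker v$. A separable Banach space with such a
function has a separable dual \cite[Chapter II]{DGZ}. But $\ker v$ is isomorphic to
$\{\chi\in C_1:\chi(0)=0\}$, whose dual is not separable. $\Box$

\section{An atlas of almost graphs}

In this section $f:U\to\R^n$ is of class $C^1$. The fixed point property of an almost
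graph diffeomorphism concerns only the set $X_f\cap X_0$, and on this set $f$ vanishes.
This allows us to use Lemma 2.2.

\begin{prop}
Let $\Sigma\subset X_f\cap X_0$, and let $\Theta$ be a continuous map from $\Sigma$
into the invertible $n\times n$-matrices. Suppose that for every $\phi\in\Sigma$ some
$Y\in L_c(\R^n,C^1_n)$ satisfies
\begin{equation}\label{tr}
\ell Y=I\qquad\mbox{and}\qquad|\Theta(\phi)^{-1}DG(\phi)Y-I|<1.
\end{equation}
Then there are an open set $\cO$ with $\Sigma\subset\cO\subset U$ and an almost graph
diffeomorphism $A$ on $\cO$ with $\ell\circ A=G$.
\end{prop}

{\bf Proof.} 1. Fix $Q=Q_{r/2}$. The maps $Y-Q$ with $Y$ as in (\ref{tr}) form a convex
subset of $L_c(\R^n,X_0)$, and for fixed $Y$ the inequality persists at nearby points
of $\Sigma$. By (S) there are an open set $U'$ with $\Sigma\subset U'\subset U$ and a
locally Lipschitz map $Y$ on $U'$, with $Y(\phi)-Q\in L_c(\R^n,X_0)$, such that
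$DG(\phi)Y(\phi)$ is invertible on $\Sigma$. Lemma 2.2 with $v=f$ provides a $C^1$-map
$R:U'\to X_0$ with $R=0$ and $DR=(Y-Q)Df$ at the zeros of $f$. Set
$$
A(\phi)=\phi-Qf(\phi)-R(\phi)\qquad\mbox{for }\phi\in U'.
$$
Then $\ell\circ A=G$, and $A$ fixes all zeros of $f$, in particular all points of
$X_f\cap X_0\cap U'$.

2. For $\zeta\in\Sigma$ we have $DA(\zeta)=\id-Y(\zeta)Df(\zeta)$. The matrix
$I-Df(\zeta)Y(\zeta)=DG(\zeta)Y(\zeta)$ is invertible, so $DA(\zeta)$ has the inverse
$$
\id+Y(\zeta)(DG(\zeta)Y(\zeta))^{-1}Df(\zeta).
$$
Choose $\rho(\zeta)>0$ so that $A$ is a diffeomorphism on
$N_{3\rho(\zeta)}(\zeta)\subset U'$, and put
$$
\cO_\zeta=N_{\rho(\zeta)}(\zeta)\cap A^{-1}(N_{\rho(\zeta)}(\zeta)),\qquad
\cO=\bigcup_{\zeta\in\Sigma}\cO_\zeta.
$$
The set $\cO$ is open and contains $\Sigma$, and $A$ is a local diffeomorphism on it.

3. On injectivity. Let $\phi\in\cO_\zeta$ and $\psi\in\cO_\eta$ with $A(\phi)=A(\psi)$,
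where $\rho(\eta)\le\rho(\zeta)$. The common value shows $|\zeta-\eta|_1<2\rho(\zeta)$.
So $\phi$ and $\psi$ both lie in $N_{3\rho(\zeta)}(\zeta)$, and $\phi=\psi$. Thus $A$ is
a diffeomorphism on $\cO$. From $\ell\circ A=G$ we get
$A(X_f\cap\cO)=X_0\cap A(\cO)$. $\Box$

\begin{thm}
Let $U\subset C^1_n$ be open and let $f:U\to\R^n$ be of class $C^1$ and regular at every
point of $X_f\neq\emptyset$.

(i) $X_f$ is covered by the domains of at most $n+2$ almost graph diffeomorphisms. In
particular it has an atlas of at most $n+2$ charts whose domains are almost graphs
over $X_0$.

(ii) If $f$ is atomic at every point of $X_f\cap X_0$, then (i) holds with $2$ in place
of $n+2$. This applies to every $C^1$-map with property (e).

(iii) For every $n$ the bound in (ii) is attained by a $C^\infty$-map with property (e).
\end{thm}

{\bf Proof.} 1. The set
$$
\cO_0=\{\phi\in U:f\mbox{ is regular at }\phi\mbox{ and }\ell\phi\ne0\}
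$$
is open and contains $X_f\setminus X_0$. Theorem 3.5 (ii) yields a diffeomorphism on
$\cO_0$ with property (\ref{str}). (Under (e) one may also take it from \cite{D}.) As
$\cO_0\cap X_0=\emptyset$, it is an almost graph diffeomorphism. It remains to cover
$\Sigma=X_f\cap X_0$. Domains which do not meet $X_f$ are discarded.

2. On (ii). The map $\Theta=I-M$ is continuous on $\Sigma$ with invertible values. By
(\ref{atom}), condition (\ref{tr}) holds at each $\phi\in\Sigma$ for $Y=Q_\delta$ with
$\delta$ sufficiently small. Proposition 4.1 gives one almost graph diffeomorphism
whose domain contains $\Sigma$.

3. On (i). By (S) there is a continuous map $\Psi_0:\Sigma\to L_c(\R^n,C^1_n)$ with
$|DG\,\Psi_0-I|<1$. Then $\Psi=\Psi_0(DG\,\Psi_0)^{-1}$ is continuous, and
$DG\,\Psi=I$. For $j=1,\ldots,n+1$ and $\phi\in\Sigma$ put
$$
t_j(\phi)=\frac1{j(1+|\ell\Psi(\phi)|)},\qquad
Y^j=(Q+t_j\Psi)(I+t_j\ell\Psi)^{-1},
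$$
with $Q=Q_{r/2}$. The maps $Y^j$ are continuous, $\ell Y^j=I$, and
$$
\Theta_j:=DG\,Y^j=(DG\,Q+t_jI)(I+t_j\ell\Psi)^{-1}.
$$
The $n+1$ distinct numbers $-t_j(\phi)$ cannot all be eigenvalues of the
$n\times n$-matrix $DG(\phi)Q$. So the sets
$\Sigma_j=\{\phi\in\Sigma:\det\Theta_j(\phi)\ne0\}$ cover $\Sigma$. On $\Sigma_j$
condition (\ref{tr}) holds with $\Theta_j$ and $Y^j(\phi)$. Proposition 4.1 yields
$n+1$ almost graph diffeomorphisms whose domains cover $\Sigma$.

4. On (iii). An elementary example suffices. Let
$U=\{\phi\in C^1_n:\phi_1'(0)\neq\frac12\}$. Set $f(\phi)=0$ for $\phi_1'(0)<\frac12$
and $f(\phi)=e_1$, the first unit vector, for $\phi_1'(0)>\frac12$. Then $Df=0$, so (e)
holds, and $X_f=X_0\cup(Qe_1+X_0)$. Suppose $\zeta\mapsto\zeta+\alpha(\zeta)$
represents $X_f$ as an almost graph. Its domain lies in $X_0\subset X_f$, which forces
$\alpha=0$. This gives $X_f\subset X_0$, a contradiction. $\Box$

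\end{document}
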